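\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand*{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Br}{\mathrm{Br}}
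\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The rationality problem for $SL(2,\CC)$ representation varieties]{The rationality problem for $SL(2,\CC)$ representation varieties of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $GL(n,\CC)$ representation varieties of closed surfaces are known to have rational irreducible components. We show that the corresponding statement for $SL(n,\CC)$ is false: the $SL(2,\CC)$ representation variety of the closed surface of Euler characteristic $-1$ is unirational but not stably rational. The proof rests on a birational model of the $SL(2,\CC)$ representation variety of any closed hyperbolic surface, as a quadric bundle over a space of plane polygons. This model also determines the unramified Brauer group for all of these surfaces. In the opposite direction, we prove that the $SL(2,\CC)$ representation varieties of the two closed surfaces of Euler characteristic $-2$ are rational.
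\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The homomorphisms from the fundamental group of a closed surface to a complex linear algebraic group form an affine variety, cut out by a single matrix equation. These varieties have been studied extensively from the points of view of topology, symplectic geometry and arithmetic. Their function fields are less well understood.

For the group $GL(n,\CC)$, the irreducible components of the representation varieties are rational. This is due to Rapinchuk--Benyash-Krivets--Chernousov \cite{RBC} for orientable surfaces, and to Benyash-Krivets--Chernousov \cite{BC} for non-orientable surfaces. For $SL(n,\CC)$, their methods lead to unirationality and do not decide rationality; see Question \ref{question_main}. In this paper, we show that rationality fails for $SL(2,\CC)$, even stably. The counterexample is the variety of solutions of
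\[ X^2Y^2Z^2=1\,,\qquad X,Y,Z\in SL(2,\CC)\,. \]
We also prove that rationality holds for $SL(2,\CC)$ and the orientable surface of genus two.

We recall the varieties in \S\ref{sec_intro_rep} and the rationality problem in \S\ref{sec_intro_rat}. The results are formulated in \S\ref{sec_intro_results}.

\subsection{Representation varieties of closed surfaces}\label{sec_intro_rep}

Let $S$ be a closed connected surface with Euler characteristic $\chi(S)<0$. Then $S$ is either the orientable surface $\Sigma_g$ of genus $g\geq 2$, with $\chi=2-2g$, or the connected sum $N_k$ of $k\geq 3$ real projective planes, with $\chi=2-k$. We write $G=SL(2,\CC)$, and we denote by
\[ \Rep(S):=\Hom(\pi_1(S),G) \]
the \emph{representation variety} of $S$, with its reduced structure. Setting $[A,B]=ABA^{-1}B^{-1}$, the usual presentations of the fundamental groups give
\begin{align*}
\Rep(\Sigma_g)&=\{(A_1,B_1,\dots,A_g,B_g)\in G^{2g}\mid [A_1,B_1]\cdots[A_g,B_g]=1\}\,,\\
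\Rep(N_k)&=\{(X_1,\dots,X_k)\in G^k\mid X_1^2\cdots X_k^2=1\}\,.
\end{align*}
We do not take the quotient by conjugation.

\subsection{The rationality problem}\label{sec_intro_rat}

An irreducible complex variety $V$ is \emph{rational} if it is birational to a projective space, and \emph{stably rational} if $V\times\PP^m$ is rational for some $m$. It is \emph{unirational} if there is a dominant rational map $\PP^m\dashrightarrow V$, and \emph{retract rational} if such a map can be chosen to have a rational section. We have
\[ \text{rational}\Longrightarrow\text{stably rational}\Longrightarrow\text{retract rational}\Longrightarrow\text{unirational}\,. \]
The results of \cite{RBC,BC} lead to the following question.

\begin{question}\label{question_main}
Is $\Hom(\pi_1(S),SL(n,\CC))$ rational, or at least stably rational, for every $n\geq 2$ and every closed connected surface $S$ with $\chi(S)<0$?
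\end{question}

The difference between the two groups can be seen in the equation $[A,B]=C$. For given $A$ and $C$, it asks for a matrix $B$ that conjugates $A^{-1}$ to $A^{-1}C$. In $GL(n)$ this is a linear problem, and it is shown in \cite{RBC} that the generic fiber of the commutator map $GL(n)\times GL(n)\to SL(n)$ is rational. In $SL(n)$, the additional condition $\det B=1$ is a norm equation for the algebra generated by $A$, and it has no rational solution in general.

\subsection{Main results}\label{sec_intro_results}

Our first result, proved as Theorem \ref{thm_A}, answers Question \ref{question_main} in the negative. The obstruction is the unramified Brauer group $\Br_\nr$, recalled in \S\ref{sec_brauer}, and we determine exactly when it is nonzero. The statement involves the fourfold $\cH\subset\PP^2\times\PP^3$ of Hassett--Pirutka--Tschinkel \cite{HPT}, given by
\begin{equation}\label{eq_HPT}
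yz\,s_1^2+xz\,s_2^2+xy\,s_3^2+\bigl(x^2+y^2+z^2-2xy-2xz-2yz\bigr)s_0^2=0\,.
\end{equation}

\begin{introthm}\label{thm_intro_A}
Let $S$ be a closed connected surface with $\chi(S)<0$.
\begin{itemize}
\item[(i)] If $\chi(S)=-1$, that is, if $S=N_3$, then $\Rep(S)$ is birational to $\cH\times\PP^2$. Its unramified Brauer group is nonzero. In particular, $\Rep(S)$ is unirational, but neither stably rational nor retract rational.
\item[(ii)] If $\chi(S)\leq -2$, then the unramified Brauer group of $\Rep(S)$ is zero.
\end{itemize}
\end{introthm}

As a consequence, the generic fiber of the commutator map $G\times G\to G$ is not stably rational; see Corollary \ref{cor_commutator}. Hence the argument used for $GL(n)$ has no counterpart for $SL(2)$. Our second result, proved as Theorem \ref{thm_B}, shows that its conclusion nevertheless holds in genus two.

\begin{introthm}\label{thm_intro_B}
If $\chi(S)=-2$, that is, if $S=\Sigma_2$ or $S=N_4$, then $\Rep(S)$ is rational.
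\end{introthm}

We do not decide whether $\Rep(S)$ is rational when $\chi(S)\leq -3$. In particular, we do not settle the variant of Question \ref{question_main} in which $S$ is required to be orientable.

Theorem \ref{thm_intro_A} is deduced from a description of the function field of $\Rep(S)$ that is valid for all $S$. Let $\langle u,w\rangle=\det(u,w)$ for $u,w\in\CC^2$, and let $e=(1,0)^t$. Given $k\geq 3$ and vectors $w_1,\dots,w_{k-1}\in\CC^2$, set $w_0=e$, $w_k=(-1)^ke$ and $w_{k+1}=(-1)^kw_1$. The following is Theorem \ref{thm_C}.

\begin{introthm}\label{thm_intro_C}
Let $S$ be a closed connected surface with $\chi(S)<0$, and let $k=2-\chi(S)$. Then $\Rep(S)$ is irreducible, and it is birational to the quadric bundle
\[ \sum_{i=1}^k\frac{s_i^2-2}{\langle w_{i-1},w_i\rangle}+\sum_{i=1}^k\frac{\langle w_{i-1},w_{i+1}\rangle}{\langle w_{i-1},w_i\rangle\langle w_i,w_{i+1}\rangle}=0 \]
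in the variables $(w_1,\dots,w_{k-1})\in(\CC^2)^{k-1}$ and $(s_1,\dots,s_k)\in\CC^k$. In particular, the birational type of $\Rep(S)$ depends only on $\chi(S)$.
\end{introthm}

The idea of the proof is to follow the vector $e$ through the relation $X_1^2\cdots X_k^2=1$. Its successive images form a polygon in $\CC^2$, and each $X_i$ is determined by its trace and one side of this polygon. The matrix equation then reduces to a single scalar equation, which is quadratic in the traces. Orientable surfaces are reduced to this case by a birational change of variables turning a commutator into a product of two squares. For Theorem \ref{thm_intro_B}, we follow $e$ through a relation between six traceless matrices with a common determinant. The resulting scalar equation is linear in that determinant.

\subsection{Outline of the paper}

In \S\ref{sec_quadric_bundles}, we collect the facts that we need on unramified Brauer groups of quadric bundles. In \S\ref{sec_rep_quadric}, we define the quadric bundles attached to polygons, state Theorem \ref{thm_intro_C}, and deduce Theorem \ref{thm_intro_A}. The proof of Theorem \ref{thm_intro_C} occupies \S\ref{sec_proof}, which ends with the application to the commutator map. Theorem \ref{thm_intro_B} is proved in \S\ref{sec_genus_two}.

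\subsection{Related works and future directions}

\subsubsection{Representation varieties}
The closest earlier works are \cite{RBC,BC}. They also determine the irreducible components of the $SL(n)$ representation varieties, so the irreducibility of $\Rep(S)$, like its unirationality, is not new. We include the short proofs for completeness. An explicit equation in trace coordinates for a dense open subset of the character variety $\Rep(N_3)/\!/G$ was recently given by Chen \cite{Chen}. To our knowledge, neither the rationality nor the irrationality of $\Rep(S)$ was known for any $S$ with $\chi(S)<0$.

\subsubsection{Unirational varieties that are not stably rational}
The Brauer group obstruction is due to Artin--Mumford \cite{AM}, and its formulation in terms of valuations to Saltman \cite{Saltman} and Colliot-Th\'el\`ene--Ojanguren \cite{CTO}. The fourfold $\cH$ and its unramified Brauer class were introduced in \cite{HPT}, in order to show that rationality is not a deformation invariant. We use their computation as it stands. What is new in Theorem \ref{thm_intro_A}(i) is that $\cH$ arises from a surface group. Corollary \ref{cor_commutator} may be compared with \cite{CKPR}, where the same question is studied for the adjoint quotient map.

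\subsubsection{Polygons and involutions}
The determinants $\langle w_{i-1},w_i\rangle$, and the terms of the second sum in Theorem \ref{thm_intro_C}, are complex versions of Penner's $\lambda$-lengths and $h$-lengths \cite{Penner}. Sums of $h$-lengths compute unipotent monodromies, and are the rank one case of the potentials of Goncharov--Shen \cite{GS}. In \S\ref{sec_genus_two}, we use the classical extension of a two-generator subgroup of $SL(2,\CC)$ by the involution $AB-BA$; see \cite{Goldman} for an account. In genus two, this construction reflects the hyperelliptic involution.

\subsubsection{The remaining surfaces}
For $\chi(S)\leq -3$, Theorem \ref{thm_intro_C} reduces the rationality problem to one explicit quadric bundle for each value of $\chi(S)$, and Theorem \ref{thm_intro_A}(ii) shows that the Brauer group gives no obstruction. The proof of Theorem \ref{thm_intro_B} is specific to genus two. It would be interesting to compute the higher unramified cohomology of these quadric bundles, starting with $N_5$ and $\Sigma_3$.

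\section{Unramified Brauer groups of quadric bundles}\label{sec_quadric_bundles}

All varieties are reduced and defined over $\CC$, unless another field is specified. We recall the unramified Brauer group in \S\ref{sec_brauer}, and we discuss it for quadric bundles in \S\ref{sec_brauer_quadrics}. Nothing in this section is new.

\subsection{The unramified Brauer group}\label{sec_brauer}

Let $L$ be a finitely generated field extension of $\CC$. Every discrete valuation $v\colon L^\star\to\ZZ$ that is trivial on $\CC$, with residue field $k(v)$, defines a residue map
\[ \partial_v\colon\Br(L)\longrightarrow H^1(k(v),\QQ/\ZZ)\,. \]

\begin{definition}
The \emph{unramified Brauer group} $\Br_\nr(L)$ is the intersection of the kernels of all the maps $\partial_v$. For an irreducible variety $V$, we set $\Br_\nr(V):=\Br_\nr(\CC(V))$.
\end{definition}

We use the following standard properties, for which we refer to \cite{CTO,CTS,Saltman}.
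\begin{itemize}
\item[(B1)] For a purely transcendental extension $L\subset L'$, the map $\Br_\nr(L)\to\Br_\nr(L')$ is an isomorphism. In particular, $\Br_\nr(\PP^m)=0$.
\item[(B2)] If $V$ is retract rational, then $\Br_\nr(V)=0$.
\item[(B3)] If $v'$ extends $v$ to a field $L'\supset L$ with ramification index one, then for every $\alpha\in\Br(L)$, the residue $\partial_{v'}(\alpha_{L'})$ is the restriction of $\partial_v(\alpha)$ to $k(v')$.
\end{itemize}

\subsection{Quadric bundles over a rational base}\label{sec_brauer_quadrics}

A quadric surface bundle over a rational base can carry a nonzero unramified class.

\begin{theorem}[{\cite[Example 8 and Proposition 11]{HPT}}]\label{thm_HPT}
Let $\cH\subset\PP^2\times\PP^3$ be defined by \eqref{eq_HPT}. The class of the quaternion algebra $(x/z,y/z)$ over $\CC(\cH)$ is a nonzero element of $\Br_\nr(\cH)$.
\end{theorem}

This cannot happen when the fibers have larger dimension. We recall the well-known argument.

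\begin{lemma}\label{lem_large_quadrics}
Let $K$ be a finitely generated purely transcendental extension of $\CC$, and let $Q$ be a smooth projective quadric over $K$ of dimension at least $3$. Then $\Br_\nr(K(Q))=0$.
\end{lemma}

\begin{proof}
Let $\beta\in\Br_\nr(K(Q))$. Its residues at the codimension one points of $Q$ vanish, so $\beta\in\Br(Q)$ by purity. Over an algebraic closure of $K$, the quadric has trivial Brauer group, and its Picard group is $\ZZ$ with trivial Galois action. Since $H^1(K,\ZZ)=0$, the Hochschild--Serre spectral sequence shows that $\beta$ is the image of a class $\alpha\in\Br(K)$.

Let $v$ be a discrete valuation of $K$ that is trivial on $\CC$, with uniformizer $\pi$. Write the equation of $Q$ as $q_0+\pi q_1=0$, where $q_0$ and $q_1$ are diagonal forms in disjoint sets of variables whose coefficients are units. There are at least five variables. Multiplying the equation by $\pi$ and rescaling the variables exchanges $q_0$ and $q_1$, so we may assume that $q_0$ has rank at least $3$. The equation then defines a model of $Q$ over the valuation ring whose special fiber $q_0=0$ is geometrically integral.

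The generic point of this fiber defines an extension $v'$ of $v$ to $K(Q)$ with ramification index one, and $k(v)$ is algebraically closed in $k(v')$. Hence the restriction map $H^1(k(v),\QQ/\ZZ)\to H^1(k(v'),\QQ/\ZZ)$ is injective, and (B3) gives $\partial_v(\alpha)=0$. This holds for all $v$, so $\alpha=0$ by (B1).
\end{proof}

\section{Representation varieties as quadric bundles}\label{sec_rep_quadric}

We define the quadric bundles $\cQ_k$ in \S\ref{sec_polygons}, and we state their relation with representation varieties in \S\ref{sec_statement}. Assuming this relation, we prove Theorem \ref{thm_intro_A} in \S\ref{sec_application}.

\subsection{Quadric bundles over spaces of polygons}\label{sec_polygons}

Recall that $\langle u,w\rangle=\det(u,w)$ and $e=(1,0)^t$. For vectors $u,v,w\in\CC^2$ with $\langle u,v\rangle\neq 0$ and $\langle v,w\rangle\neq 0$, we have
\begin{equation}\label{eq_three_term}
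\frac{u}{\langle u,v\rangle}+\frac{w}{\langle v,w\rangle}=\frac{\langle u,w\rangle}{\langle u,v\rangle\langle v,w\rangle}\,v\,.
\end{equation}
Indeed, both sides have the same pairings with the basis vectors $u$ and $v$.

\begin{definition}
Let $k\geq 3$. A \emph{$k$-gon} is a sequence $w=(w_i)_{i\in\ZZ}$ of vectors in $\CC^2$ such that $w_0=e$ and, for all $i$,
\[ w_{i+k}=(-1)^kw_i\qquad\text{and}\qquad\kappa_i:=\langle w_{i-1},w_i\rangle\neq 0\,. \]
We denote by $\cP_k$ the space of $k$-gons. The vectors $w_1,\dots,w_{k-1}$ identify it with a nonempty open subset of $(\CC^2)^{k-1}$.
\end{definition}

On $\cP_k$, we consider the regular functions
\[ h_i:=\frac{\langle w_{i-1},w_{i+1}\rangle}{\kappa_i\kappa_{i+1}}\qquad\text{and}\qquad b:=\sum_{i=1}^k\Bigl(h_i-\frac{2}{\kappa_i}\Bigr)\,. \]

\begin{definition}
The variety $\cQ_k\subset\cP_k\times\CC^k$ is the hypersurface
\begin{equation}\label{eq_Qk}
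\sum_{i=1}^k\frac{s_i^2}{\kappa_i}+b=0\,.
\end{equation}
\end{definition}

\begin{lemma}\label{lem_Qk}
The variety $\cQ_k$ is irreducible and unirational, of dimension $3k-3$. Its function field is that of a smooth projective quadric of dimension $k-1$ over the purely transcendental field $\CC(\cP_k)$.
\end{lemma}

\begin{proof}
Rescale $w_1$ by a factor $\tau\in\CC^\star$, keeping $w_2,\dots,w_{k-1}$ fixed. This multiplies $h_1$ by $\tau^{-2}$, multiplies $1/\kappa_1$ and $1/\kappa_2$ by $\tau^{-1}$, and fixes the other terms of $b$. As $h_1$ is not identically zero, neither is $b$. Therefore, the homogenization of \eqref{eq_Qk} is a nondegenerate quadratic form in $k+1\geq 4$ variables over $\CC(\cP_k)$, and it defines a smooth geometrically integral quadric. Since the coefficient of $s_1^2$ is invertible on $\cP_k$, every irreducible component of $\cQ_k$ dominates $\cP_k$. So $\cQ_k$ is irreducible, of dimension $(2k-2)+(k-1)$.

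Write $w_i=(x_i,y_i)^t$. The function $\kappa_2/\kappa_1=(x_1y_2-x_2y_1)/y_1$ can replace $x_2$ as one of the free generators of $\CC(\cP_k)$. Adjoining a square root of $-\kappa_2/\kappa_1$ thus gives another purely transcendental extension of $\CC$. Over this field, the quadric has a rational point, and so it is rational. This proves unirationality.
\end{proof}

\subsection{Statement of the structure theorem}\label{sec_statement}

The next result is Theorem \ref{thm_intro_C} of the introduction. It is proved in \S\ref{sec_proof}.

\begin{theorem}\label{thm_C}
Let $S$ be a closed connected surface with $\chi(S)<0$, and let $k=2-\chi(S)$. Then $\Rep(S)$ is irreducible and birational to $\cQ_k$.
\end{theorem}

\subsection{Unramified Brauer groups of representation varieties}\label{sec_application}

We now deduce Theorem \ref{thm_intro_A}.

\begin{theorem}\label{thm_A}
Let $S$ be a closed connected surface with $\chi(S)<0$.
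\begin{itemize}
\item[(i)] If $\chi(S)=-1$, then $\Rep(S)$ is birational to $\cH\times\PP^2$ and $\Br_\nr(\Rep(S))\neq 0$. In particular, $\Rep(S)$ is unirational, but neither stably rational nor retract rational.
\item[(ii)] If $\chi(S)\leq -2$, then $\Br_\nr(\Rep(S))=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm_C}, we may replace $\Rep(S)$ by $\cQ_k$. In case (ii), we have $k\geq 4$, and the claim follows from Lemmas \ref{lem_Qk} and \ref{lem_large_quadrics}.

In case (i), we have $k=3$, so $w_3=-w_0$, $w_4=-w_1$ and $\kappa_4=\kappa_1$. It follows that
\[ \langle w_0,w_2\rangle=\kappa_3\,,\qquad\langle w_1,w_3\rangle=\kappa_1\,,\qquad\langle w_2,w_4\rangle=\kappa_2\,, \]
and hence
\[ h_1=\frac{\kappa_3}{\kappa_1\kappa_2}\,,\qquad h_2=\frac{\kappa_1}{\kappa_2\kappa_3}\,,\qquad h_3=\frac{\kappa_2}{\kappa_3\kappa_1}\,. \]
After multiplication by $\kappa_1\kappa_2\kappa_3$, equation \eqref{eq_Qk} becomes
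\begin{equation}\label{eq_Q3}
\kappa_2\kappa_3s_1^2+\kappa_1\kappa_3s_2^2+\kappa_1\kappa_2s_3^2+\kappa_1^2+\kappa_2^2+\kappa_3^2-2\kappa_1\kappa_2-2\kappa_1\kappa_3-2\kappa_2\kappa_3=0\,.
\end{equation}
Moreover, $w_1=(x_1,\kappa_1)^t$ and $w_2=(x_2,\kappa_3)^t$, with $\kappa_2=x_1\kappa_3-x_2\kappa_1$. Solving for $x_2$, we see that $(x_1,\kappa_1,\kappa_2,\kappa_3)$ defines an isomorphism $\cP_3\simeq\CC\times(\CC^\star)^3$.

Equation \eqref{eq_Q3} does not involve $x_1$, and it is homogeneous in $(\kappa_1,\kappa_2,\kappa_3)$. It coincides with \eqref{eq_HPT} for $(x,y,z)=(\kappa_1,\kappa_2,\kappa_3)$ and $s_0=1$. Therefore, the map
\[ \cQ_3\longrightarrow\cH\times\CC^2\,,\qquad(w,s)\longmapsto\bigl(([\kappa_1:\kappa_2:\kappa_3],[1:s_1:s_2:s_3]),\,(x_1,\kappa_3)\bigr) \]
is birational. Theorem \ref{thm_HPT} and (B1) give $\Br_\nr(\cQ_3)\neq 0$. By (B2), the variety $\cQ_3$ is not retract rational, and so it is not stably rational. It is unirational by Lemma \ref{lem_Qk}.
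\end{proof}

\begin{remark}
The birational map constructed in \S\ref{sec_squares} makes the class explicit. On the variety $X^2Y^2Z^2=1$, we have $w_1=-X^{-2}e$ and $w_2=Z^2e$. Denoting by $M_{21}$ the lower left entry of a matrix $M$, this gives $\kappa_1=(X^2)_{21}$, $\kappa_2=-(X^2Z^2)_{21}$ and $\kappa_3=(Z^2)_{21}$. So the quaternion algebra
\[ \left(\frac{(X^2)_{21}}{(Z^2)_{21}}\,,\ \frac{(X^2Z^2)_{21}}{(Z^2)_{21}}\right) \]
defines a nonzero element of $\Br_\nr(\Rep(N_3))$.
\end{remark}

\section{Proof of the structure theorem}\label{sec_proof}

We treat non-orientable surfaces in \S\ref{sec_squares}. In \S\ref{sec_commutators}, we compare commutators with products of two squares. We use this in \S\ref{sec_end} to treat orientable surfaces, and in \S\ref{sec_generic_fiber} to study the commutator map.

We will repeatedly use the Cayley--Hamilton identity $M^2=\tr(M)M-\det(M)$. Note also that every irreducible component of $\Rep(S)$ is stable under conjugation, because $G$ is connected.

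\subsection{Products of squares}\label{sec_squares}

\begin{lemma}\label{lem_one_side}
Let $u,w\in\CC^2$ satisfy $\langle u,w\rangle\neq 0$. Then the trace induces a bijection
\[ \{X\in G\mid X^2w=-u\}\longrightarrow\CC^\star\,, \]
and the matrix $X$ with trace $s$ depends regularly on $(u,w,s)$.
\end{lemma}

\begin{proof}
If $X\in G$ has trace $s$, then $X^2w=-u$ is equivalent to $sXw=w-u$. This forces $s\neq 0$. Conversely, let $s\neq 0$ and $w'=(w-u)/s$. Then $(w,w')$ is a basis of $\CC^2$, and there is exactly one matrix of trace $s$ and determinant $1$ that sends $w$ to $w'$. It is the one that sends $w'$ to $sw'-w$.
\end{proof}

For a point $(X_1,\dots,X_k)$ of $\Rep(N_k)$, set $s_i=\tr X_i$ and $D_i=-X_i^{-2}$. The defining relation is equivalent to
\begin{equation}\label{eq_D_relation}
D_k\cdots D_1=(-1)^k\,.
\end{equation}
Define $w_0=e$ and $w_i=D_iw_{i-1}$ for $1\leq i\leq k$, so that $w_k=(-1)^ke$. Let $U_k\subset\Rep(N_k)$ be the open subset where $\langle w_{i-1},w_i\rangle\neq 0$ for all $1\leq i\leq k$. On $U_k$, the vectors $w_0,\dots,w_k$ extend uniquely to a $k$-gon $w$.

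\begin{proposition}\label{prop_chart}
The map $(X_1,\dots,X_k)\mapsto(w,s)$ is an isomorphism from $U_k$ onto the open subset of $\cQ_k$ where $s_1\cdots s_k\neq 0$.
\end{proposition}

\begin{proof}
Let $(w,s)\in\cP_k\times(\CC^\star)^k$. By Lemma \ref{lem_one_side}, for each $1\leq i\leq k$ there is a unique $X_i\in G$ of trace $s_i$ such that $D_i=-X_i^{-2}$ sends $w_{i-1}$ to $w_i$, and it depends regularly on $(w,s)$. It remains to show that these matrices satisfy \eqref{eq_D_relation} if and only if $(w,s)$ satisfies \eqref{eq_Qk}.

Set $p_i=w_{i+1}/\kappa_{i+1}$, so that $\langle w_i,p_i\rangle=1$. By \eqref{eq_three_term}, we have
\[ \frac{w_{i-1}}{\kappa_i}+p_i=h_iw_i\,. \]
The matrix $D_i$ has trace $2-s_i^2$ and determinant $1$, so
\[ D_iw_i=D_i^2w_{i-1}=(2-s_i^2)w_i-w_{i-1}\,. \]
Dividing by $\kappa_i$, we obtain
\[ D_ip_{i-1}=\frac{2-s_i^2}{\kappa_i}\,w_i-\frac{w_{i-1}}{\kappa_i}=p_i-\Bigl(\frac{s_i^2-2}{\kappa_i}+h_i\Bigr)w_i\,. \]
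Since $D_iw_{i-1}=w_i$, it follows by induction that
\[ D_k\cdots D_1w_0=w_k\qquad\text{and}\qquad D_k\cdots D_1p_0=p_k-\Bigl(\sum_{i=1}^k\frac{s_i^2}{\kappa_i}+b\Bigr)w_k\,. \]
Now $(w_0,p_0)$ is a basis of $\CC^2$, and $(w_k,p_k)=(-1)^k(w_0,p_0)$. So \eqref{eq_D_relation} is equivalent to \eqref{eq_Qk}.
\end{proof}

\begin{proposition}\label{prop_nonorientable}
For every $k\geq 3$, the variety $\Rep(N_k)$ is irreducible and birational to $\cQ_k$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop_chart} and Lemma \ref{lem_Qk}, it suffices to show that every irreducible component $V$ of $\Rep(N_k)$ meets $U_k$. As $\Rep(N_k)$ is a fiber of a morphism $G^k\to G$, we have $\dim V\geq 3k-3$.

For a nonempty subset $I\subset\{1,\dots,k\}$, let $R_I\subset\Rep(N_k)$ be the locus where $X_i^2$ is central exactly for $i\in I$. We claim that $\dim R_I<3k-3$. The square roots of $-1$ in $G$ are the traceless elements, and they form a surface. Any other $M\in G$ has at most two square roots $X$ in $G$, because $(\tr X)^2=\tr M+2$ and $(\tr X)X=M+1\neq 0$. If there is an index $j\notin I$, then $X_j$ is therefore determined by the other matrices up to two choices, and
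\[ \dim R_I\leq 2|I|+3(k-|I|-1)<3k-3\,. \]
If $I=\{1,\dots,k\}$ and $k\geq 4$, then $\dim R_I\leq 2k<3k-3$. If $I=\{1,2,3\}$ and $k=3$, then some $X_i^2$ equals $1$, and $\dim R_I\leq 4<6$. This proves the claim.

Thus $V$ contains a point at which no $D_i$ is a scalar. At this point, the conditions defining $U_k$ say that $D_{i-1}\cdots D_1e$ is not an eigenvector of $D_i$, for $1\leq i\leq k$. They only require $e$ to avoid finitely many lines, so they hold after a suitable conjugation. Hence $V$ meets $U_k$.
\end{proof}

\subsection{Commutators and pairs of squares}\label{sec_commutators}

\begin{lemma}\label{lem_invert}
Let $A\in G$ and $J\in GL(2,\CC)$ satisfy $\tr J=\tr(AJ)=0$. Then $JAJ^{-1}=A^{-1}$.
\end{lemma}

\begin{proof}
By Cayley--Hamilton, $(AJ)^2=-\det J=J^2$, and so $AJA=J$.
\end{proof}

\begin{lemma}\label{lem_handle}
There is an isomorphism
\[ \Phi\colon\{(A,B)\in G^2\mid A_{21}\neq 0\}\longrightarrow\{(X,Y)\in G^2\mid(XY)_{21}\neq 0\} \]
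such that $X^2Y^2=[A,B]$ whenever $(X,Y)=\Phi(A,B)$.
\end{lemma}

\begin{proof}
For $A\in G$ with $A_{21}\neq 0$, let
\[ J_A=\sqrt{-1}\begin{pmatrix}1&(A_{22}-A_{11})/A_{21}\\0&-1\end{pmatrix}. \]
Then $J_A\in G$ and $\tr J_A=\tr(AJ_A)=0$, so $J_AAJ_A^{-1}=A^{-1}$ by Lemma \ref{lem_invert}. Define $\Phi(A,B)=(X,Y)$ by $X=ABJ_A$ and $Y=(BJ_A)^{-1}$. Then
\[ X^2Y^2=A\,(BJ_A)\,A\,(BJ_A)^{-1}=ABA^{-1}B^{-1}\,. \]
The inverse of $\Phi$ is given by $A=XY$ and $B=Y^{-1}J_{XY}^{-1}$.
\end{proof}

\subsection{End of the proof of the structure theorem}\label{sec_end}

In view of Proposition \ref{prop_nonorientable}, it remains to treat $S=\Sigma_g$ with $g\geq 2$, for which $k=2g$. Let $U\subset\Rep(\Sigma_g)$ be the open subset where $(A_i)_{21}\neq 0$ for all $i$. Applying $\Phi$ to each pair $(A_i,B_i)$ identifies $U$ with an open subset of the irreducible variety $\Rep(N_{2g})$. So it suffices to show that every irreducible component $V$ of $\Rep(\Sigma_g)$ meets $U$.

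Suppose that $V$ does not meet $U$. Then $(A_i)_{21}$ vanishes on $V$ for some $i$. Since $V$ is stable under conjugation, every vector is an eigenvector of $A_i$, and so $A_i=\pm 1$ on $V$. The other $g-1$ pairs then satisfy the relation of genus $g-1$, which defines a proper closed subset of $G^{2g-2}$. Hence $\dim V\leq 3+(6g-7)=6g-4$. On the other hand, $\Rep(\Sigma_g)$ is a fiber of a morphism $G^{2g}\to G$, so $\dim V\geq 6g-3$. This contradiction proves Theorem \ref{thm_C}. \qed

\subsection{The generic fiber of the commutator map}\label{sec_generic_fiber}

\begin{corollary}\label{cor_commutator}
The generic fiber of the commutator map $G\times G\to G$ is not stably rational over the function field of $G$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem_handle}, this generic fiber is birational over $\CC(G)$ to the generic fiber $T$ of the dominant map $(X,Y)\mapsto X^2Y^2$. The base change of $T$ along the dominant map $G\to G$, $Z\mapsto Z^{-2}$, is the generic fiber of the projection
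\[ \Rep(N_3)\longrightarrow G\,,\qquad(X,Y,Z)\longmapsto Z\,. \]
If $T$ were stably rational, this base change would be stably rational as well. Since $G$ is rational and $\Rep(N_3)$ is irreducible, $\Rep(N_3)$ would be stably rational over $\CC$. This contradicts Theorem \ref{thm_A}.
\end{proof}

\section{Rationality in Euler characteristic $-2$}\label{sec_genus_two}

In this section, we prove Theorem \ref{thm_intro_B}. Since $[A_2,B_2]^{-1}=[B_2,A_2]$, we may write
\[ R:=\Rep(\Sigma_2)=\{(A,B,A',B')\in G^4\mid[A,B]=[A',B']\}\,. \]
By Theorem \ref{thm_C}, the variety $R$ is irreducible of dimension $9$. We describe $R\times\CC^\star$ by traceless matrices in \S\ref{sec_involutions}, and then by hexagons in \S\ref{sec_hexagons}. The rational coordinates on $R$ are obtained in \S\ref{sec_coordinates}.

\subsection{Triples of traceless matrices}\label{sec_involutions}

Let $\mathcal M$ be the variety of tuples $(c,M_1,M_2,M_3)$, where $c\in\CC^\star$ and the $M_i$ are $2\times 2$ matrices with $\tr M_i=0$ and $\det M_i=-c$. In particular, $M_i^2=c$. To such a tuple, we associate
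\[ A=M_1M_2^{-1}\in G\,,\qquad B=M_3M_2^{-1}\in G\,,\qquad H=M_1M_2^{-1}M_3=ABM_2\,. \]
By Lemma \ref{lem_invert}, conjugation by $M_2$ inverts both $A$ and $B$. Therefore,
\begin{equation}\label{eq_H}
\det H=-c\qquad\text{and}\qquad H^2=AB\,A^{-1}B^{-1}M_2^2=c\,[A,B]\,.
\end{equation}

Let $\mathcal Z\subset\mathcal M\times\mathcal M$ be the closed subset defined by $H=H'$, where primes refer to the second factor. By \eqref{eq_H}, we have $c=c'$ and $[A,B]=[A',B']$ on $\mathcal Z$, so there is a morphism $\mathcal Z\to R$. Let $R^\circ\subset R$ be the nonempty open subset where $\tr[A,B]\neq 2$, and let $\mathcal Z^\circ\subset\mathcal Z$ be its preimage. On $R$, we write
\[ C=[A,B]=[A',B']\,,\qquad J=AB-BA\,,\qquad J'=A'B'-B'A'\,. \]

\begin{lemma}\label{lem_Z}
There is an isomorphism $R^\circ\times\CC^\star\simeq\mathcal Z^\circ$, which sends $(A,B,A',B',\lambda)$ to the point given by
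\[ (M_1,M_2,M_3)=\lambda\,(AJ,J,BJ)\,,\qquad(M_1',M_2',M_3')=\lambda\,(A'J',J',B'J')\,. \]
\end{lemma}

\begin{proof}
We have $\tr J=\tr(AJ)=\tr(BJ)=0$. The adjugate of $J$ is $B^{-1}A^{-1}-A^{-1}B^{-1}$, and it equals $-J$ because $J$ is traceless. Multiplying by $AB$ on the left gives
\begin{equation}\label{eq_ABJ}
ABJ=C-1\,,\qquad\text{and so}\qquad\det J=2-\tr C\,.
\end{equation}
In particular, $J$ is invertible on $R^\circ$. The same statements hold for $J'$.

Fix a point of $R^\circ$. The matrices $1,A,B$ are linearly independent, since $A$ and $B$ do not commute. So the conditions $\tr M_2=\tr(AM_2)=\tr(BM_2)=0$ define the line spanned by $J$. The points of $\mathcal M$ over $(A,B)$ are thus given by $\lambda(AJ,J,BJ)$ with $\lambda\in\CC^\star$. Likewise, the points over $(A',B')$ are given by $\lambda'(A'J',J',B'J')$ with $\lambda'\in\CC^\star$. By \eqref{eq_ABJ}, we have $H=\lambda(C-1)$ and $H'=\lambda'(C-1)$, so $H=H'$ if and only if $\lambda=\lambda'$. Finally, $\lambda=\tr H/(\tr C-2)$ is a regular function on $\mathcal Z^\circ$.
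\end{proof}

\subsection{Hexagons}\label{sec_hexagons}

Set $u_0=u_0'=e$. Let $\Omega\subset(\CC^2)^5$ be the open set of tuples $(u_1,u_2,u_1',u_2',u_3)$ such that, with $u_3'=u_3$, the six numbers
\[ \delta_i=\langle u_{i-1},u_i\rangle\,,\qquad\delta_i'=\langle u_{i-1}',u_i'\rangle\,,\qquad 1\leq i\leq 3\,, \]
are nonzero. Such a tuple is a hexagon, made of two paths from $u_0$ to $u_3$. We attach a regular function on $\Omega$ to each of its vertices:
\[ \eta_0=\frac{\langle u_1,u_1'\rangle}{\delta_1\delta_1'}\,,\qquad\eta_1=\frac{\langle u_0,u_2\rangle}{\delta_1\delta_2}\,,\qquad\eta_2=\frac{\langle u_1,u_3\rangle}{\delta_2\delta_3}\,,\qquad\eta_3=\frac{\langle u_2',u_2\rangle}{\delta_3\delta_3'}\,, \]
and $\eta_1',\eta_2'$ are defined as $\eta_1,\eta_2$ using the second path. Identity \eqref{eq_three_term} gives
\begin{equation}\label{eq_hexagon}
\begin{aligned}
\frac{u_0}{\delta_1}+\frac{u_2}{\delta_2}&=\eta_1u_1\,,&\qquad\frac{u_1}{\delta_2}+\frac{u_3}{\delta_3}&=\eta_2u_2\,,\\
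\frac{u_1}{\delta_1}-\frac{u_1'}{\delta_1'}&=\eta_0u_0\,,&\frac{u_2}{\delta_3}-\frac{u_2'}{\delta_3'}&=\eta_3u_3\,,
\end{aligned}
\end{equation}
together with the primed versions of the two identities in the first line. We set
\[ P=\eta_1-\eta_1'+\eta_3\,,\qquad Q=\eta_2-\eta_2'+\eta_0\,. \]

For a point of $\mathcal Z$, define
\begin{equation}\label{eq_path}
u_1=M_3e\,,\qquad u_2=M_2^{-1}u_1\,,\qquad u_3=M_1u_2=He\,,
\end{equation}
and define $u_1',u_2',u_3'$ in the same way. Then $u_3=u_3'$, because $H=H'$. Let $\mathcal Z^\flat\subset\mathcal Z$ be the open subset where these vectors give a point $u$ of $\Omega$.

\begin{proposition}\label{prop_linear}
The map $\mathcal Z^\flat\to\CC^\star\times\Omega$ given by $(c,u)$ is an isomorphism onto the closed subset defined by $cP=Q$.
\end{proposition}

\begin{proof}
Let $(c,u)\in\CC^\star\times\Omega$. For linearly independent vectors $v$ and $v'$, there is a unique traceless matrix of determinant $-c$ sending $v$ to $v'$, and it sends $v'$ to $cv$. So there is a unique point $(c,M_1,M_2,M_3)$ of $\mathcal M$ satisfying \eqref{eq_path}. It depends regularly on $(c,u)$, and it is characterized by
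\[ M_3\colon u_0\mapsto u_1\mapsto cu_0\,,\qquad M_2\colon u_2\mapsto u_1\mapsto cu_2\,,\qquad M_1\colon u_2\mapsto u_3\mapsto cu_2\,. \]
The same holds for the second path. We have to show that $H=H'$ if and only if $cP=Q$.

Using the first line of \eqref{eq_hexagon}, we compute
\begin{align*}
H\,\frac{u_1}{\delta_1}&=c\,M_1M_2^{-1}\,\frac{u_0}{\delta_1}=c\,M_1M_2^{-1}\Bigl(\eta_1u_1-\frac{u_2}{\delta_2}\Bigr)=M_1\Bigl(c\eta_1u_2-\frac{u_1}{\delta_2}\Bigr)\\
&=M_1\Bigl((c\eta_1-\eta_2)u_2+\frac{u_3}{\delta_3}\Bigr)=(c\eta_1-\eta_2)u_3+c\,\frac{u_2}{\delta_3}\,.
\end{align*}
The same computation for $H'$, combined with $u_1/\delta_1=u_1'/\delta_1'+\eta_0u_0$ and $H'u_0=u_3$, gives
\[ H'\,\frac{u_1}{\delta_1}=(c\eta_1'-\eta_2'+\eta_0)u_3+c\,\frac{u_2'}{\delta_3'}\,. \]
Subtracting, and using the last identity of \eqref{eq_hexagon}, we find
\[ (H-H')\,\frac{u_1}{\delta_1}=(cP-Q)\,u_3\,. \]
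Since $(H-H')u_0=0$ and $(u_0,u_1)$ is a basis of $\CC^2$, the result follows.
\end{proof}

\begin{lemma}\label{lem_codim}
The common zero locus of $P$ and $Q$ has codimension at least $2$ in $\Omega$.
\end{lemma}

\begin{proof}
Rescaling $u_2$ by $\tau$ multiplies $\eta_2$ by $\tau^{-2}$ and fixes $\eta_2'$ and $\eta_0$. So $Q$ is not identically zero. Now let the torus $(\CC^\star)^3$ act on $\Omega$ by rescaling $u_1,u_1',u_3$ by factors $\tau_1,\tau_1',\tau_3$. This action fixes $Q$, and it multiplies $\eta_1,\eta_1',\eta_3$ by the distinct characters $\tau_1^{-2},\tau_1'^{-2},\tau_3^{-2}$.

Suppose that $P$ and $Q$ both vanish on a prime divisor $E\subset\Omega$. Then $E$ is an irreducible component of $\{Q=0\}$, so it is stable under the torus. It follows that the three terms $\eta_1,\eta_1',\eta_3$ of $P$ vanish separately on $E$. In particular, both $u_2$ and $u_2'$ are proportional to $e$ on $E$. This is a condition of codimension $2$, a contradiction.
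\end{proof}

\subsection{Rational coordinates}\label{sec_coordinates}

The following is a precise form of Theorem \ref{thm_intro_B}. We regard a nonzero triple of vectors in $\CC^2$, up to a common scalar, as a point of $\PP^5$.

\begin{theorem}\label{thm_B}
The rational map $\Rep(\Sigma_2)\dashrightarrow\CC^2\times\CC^2\times\PP^5$ given by
\[ (A,B,A',B')\longmapsto\bigl(B^{-1}e,\ B'^{-1}e,\ [BJe:B'J'e:(C-1)e]\bigr) \]
is birational. In particular, $\Rep(\Sigma_2)$ and $\Rep(N_4)$ are rational.
\end{theorem}

\begin{proof}
Let $W=\mathcal Z^\circ\cap\mathcal Z^\flat$. At a point of $\mathcal Z^\circ$, none of the matrices $M_i,M_i'$ is a scalar, so the conditions defining $\mathcal Z^\flat$ only require $e$ to avoid finitely many lines. They hold after a suitable conjugation, and hence $W$ is nonempty. By Lemma \ref{lem_Z}, it is a dense open subset of $R\times\CC^\star$, and so it is irreducible of dimension $10$.

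By Proposition \ref{prop_linear}, $W$ is also an open subset of $\{cP=Q\}\subset\CC^\star\times\Omega$. If $P$ vanished identically on $W$, then $W$ would lie in $\CC^\star\times\{P=Q=0\}$, which has dimension at most $9$ by Lemma \ref{lem_codim}. So $P\neq 0$ on a dense open subset of $W$. There we have $c=Q/P$, and the projection to $\Omega$ is an open immersion. We obtain a birational map
\[ \Psi\colon R\times\CC^\star\dashrightarrow(\CC^2)^5\,. \]
By Lemma \ref{lem_Z}, \eqref{eq_ABJ} and \eqref{eq_path}, together with $J^{-1}BJ=B^{-1}$, it is given by
\[ u_1=\lambda BJe\,,\quad u_2=B^{-1}e\,,\quad u_1'=\lambda B'J'e\,,\quad u_2'=B'^{-1}e\,,\quad u_3=\lambda(C-1)e\,. \]

The map $\Psi$ is equivariant for the action of $\CC^\star$ that rescales $\lambda$ on the source and rescales $(u_1,u_1',u_3)$ on the target. It therefore identifies the two fields of invariant rational functions. These are the function fields of $R$ and of $\CC^2\times\CC^2\times\PP^5$, which proves the first claim. Finally, $\Rep(N_4)$ is birational to $\Rep(\Sigma_2)$ by Theorem \ref{thm_C}.
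\end{proof}

\begin{remark}
The map in Theorem \ref{thm_B} is defined over $\QQ$. So $\Rep(\Sigma_2)$ is rational over $\QQ$, as are the $GL(n)$ representation varieties in \cite{RBC}.
\end{remark}

\end{document}
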